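\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}
\hypersetup{colorlinks}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Alg}{\mathrm{Alg}}

\begin{document}

\title{A Simple Proof of the Generalization Theorem\\ for Two-Stage Supplier Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brubach, Grammel, Harris, Srinivasan, Tsepenekas and Vullikanti showed how to turn an algorithm for a two-stage supplier problem with explicitly listed scenarios into one that needs only samples. The resulting solution exceeds the budget by a factor of at most $1+\epsilon$ and abandons at most an $\alpha$ fraction of the scenarios, and the number of samples grows as $1/(\epsilon\alpha)$. Their proof combines an empirical quantile threshold, several Chernoff bounds, and an inequality of Feige.

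We give a short, self-contained proof, with a slightly smaller sample bound. The idea is to serve a scenario of cost $c$ with probability $e^{-c/T}$, where $T$ is fixed in advance. One application of Markov's inequality then gives both the cost guarantee and the coverage guarantee. We also prove the required case of Feige's inequality in a few lines, with constant $1/4$.
\end{abstract}

\textit{\textbf{Keywords --- } Supplier problems, stochastic optimization, sample average approximation, small deviations.}

\section{Introduction}\label{sec:intro}

In two-stage stochastic optimization, which goes back to Beale \cite{Beale} and Dantzig \cite{Dantzig}, part of a solution is bought before the demand is known and the rest afterwards. Brubach et al.\ \cite{BGHSTV} studied radius-based clustering in this model. This paper gives a simpler proof of their main theorem, which reduces an arbitrary distribution of demands to a short list of samples. We begin with their problems.

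A metric space with distance $d$ contains a set $\mathcal C$ of $n$ clients and a set $\mathcal F$ of $m$ facilities. Client $j$ has a radius demand $R_j \geq d(j,\mathcal F)$. In \emph{stage-I} we open a set $F_I\subseteq\mathcal F$, paying $c^I_i\geq 0$ for facility $i$. A \emph{scenario} $A$ is then drawn from a distribution $\mathcal D$. It specifies the clients that need service, written $j\in A$, and new prices $c^A_i\geq 0$. In \emph{stage-II} we open a further set $F_A$ at these prices. The problem \textbf{2S-Sup} asks that $d(j,F_I\cup F_A)\leq R_j$ for every $A$ and every $j\in A$, and that the expected total cost be at most a budget $B$. An instance is \emph{feasible} if this can be achieved.

An instance is \emph{homogeneous} if all demands equal one value $R\geq\max_j d(j,\mathcal F)$. When minimizing the radius, we assume that some such $R$ is feasible for the given budget, and write $R^*$ for the least one.

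\subparagraph*{Constraints in Stage-I:} We also require $F_I$ to belong to a given family $\mathcal M_I\subseteq 2^{\mathcal F}$. A matroid gives the problem \textbf{2S-MatSup}, and a system of knapsack constraints gives \textbf{2S-MuSup}. Our proof uses no property of $\mathcal M_I$.

\subparagraph*{Access to the Distribution:} In the \emph{polynomial-scenarios} model, the input lists the scenarios and their probabilities. In the \emph{black-box} model, we can only draw independent samples from $\mathcal D$. There may then be infinitely many scenarios, and the stage-II prices may be unbounded.

\subsection{Motivation}

The natural approach to a black-box instance is \emph{Sample Average Approximation (SAA)}: solve the problem on a sample, and extend the solution to unseen scenarios. To minimize the radius, however, one must decide whether a given radius is affordable. A sample cannot certify this, because it may miss a rare and very expensive scenario. Following the idea of rejecting costly scenarios, which also appears in \cite{CCP}, Brubach et al.\ allow an $\alpha$ fraction of the scenarios to be \emph{discarded}.

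The obvious rule is to discard every scenario that costs more than about $B/\alpha$. As they point out, this gives a worse sample bound than $1/(\epsilon\alpha)$. They therefore learn a threshold from the data, and most of their analysis goes into controlling it. We show that nothing needs to be learned: a threshold of order $B/\alpha$ works once it is multiplied by an exponential random variable.

\subsection{Our Proof and Comparison with Previous Results}\label{sec:results}

The hypothesis of the theorem is a polynomial-scenarios algorithm that is \emph{efficiently generalizable}. This means that its output extends efficiently to all scenarios, and that the extension always lies in a set $\mathcal S$ which does not depend on the sample. As in \cite{BGHSTV}, a bound $\psi\geq|\mathcal S|$ is known. The formal definitions are in Section~\ref{sec:gen}.

\begin{theorem}\label{thm:main}
Suppose one of the problems above has an efficiently generalizable $\eta$-approximation algorithm with $|\mathcal S|\leq\psi$, and let $\gamma,\epsilon,\alpha\in(0,1)$. There is a black-box algorithm that draws
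$O\bigl(\frac{1}{\epsilon\alpha}\log\frac{2\psi}{\gamma}\log\frac{2}{\gamma}\bigr)$
samples and, with probability at least $1-\gamma$, does one of the following.
\begin{enumerate}
\item It returns a solution $F_I$, $(F_A)_{A\in\mathcal D}$ with
\[
\sum_{i\in F_I}c^I_i+\E\Bigl[\sum_{i\in F_A}c^A_i\Bigr]\leq(1+\epsilon)B,
\qquad
\Pr\bigl[d(j,F_I\cup F_A)\leq\eta R_j\text{ for all }j\in A\bigr]\geq 1-\alpha .
\]
\item It returns INFEASIBLE, and the instance is infeasible.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:radius}
Under the same hypotheses, for homogeneous instances, there is a black-box algorithm that draws
$O\bigl(\frac{1}{\epsilon\alpha}\log\frac{2nm\psi}{\gamma}\log\frac{2}{\gamma}\bigr)$
samples and, with probability at least $1-\gamma$, returns a radius $R\leq R^*$ and a solution satisfying conclusion~1 of Theorem~\ref{thm:main} with all $R_j=R$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{BGHSTV}, where the sample bound for both is $O\bigl(\frac{1}{\epsilon\alpha}\log\frac{nm\psi}{\gamma}\log\frac{nm}{\gamma}\bigr)$. That paper also constructs several algorithms that satisfy the hypothesis. Those are separate results, which we neither use nor reprove.

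\subparagraph*{Remark:} In both papers an arriving scenario is given one independent continuous random number, and conclusion~1 averages over this number as well as over $A\sim\mathcal D$. In \cite[Assumption 2.2]{BGHSTV} the number is the price of a dummy facility, added to make the cost distributions continuous. We use it as a coin. Appendix~\ref{sec:appendix}, which the proofs of the two theorems do not use, shows that nothing is lost: some such randomness is necessary in general, and the coin can be removed when the costs are already continuous.

\medskip
The simplest earlier proof we know is that of \cite{BGHSTV}. We keep its outer loop, which tries fresh batches of samples until one is solvable. We replace both parts of its analysis.

The first part shows that a returned solution is good. In \cite[Proposition 2.9 and Theorem 2.10]{BGHSTV}, an empirical quantile is compared with two true quantiles of each candidate solution. This produces four kinds of bad events, each needing a Chernoff bound, and the last bound must be maximized over the unknown quantile. Under our rule, \textbf{the expected stage-II cost is at most $T$ times the probability of discarding}. So there is only one quantity to estimate and one kind of bad event (Lemma~\ref{lem:discard}). The estimate itself is the standard exponential-moment argument of learning theory; see Zhang \cite{Zhang} and the Hellinger-transformed expectation in Gr\"unwald and Mehta \cite{GM}. Our contribution is a discarding rule for which this one estimate suffices. That abstaining can speed up learning is also known in classification \cite{BZ}.

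The second part shows that a feasible instance is seldom rejected. For this, \cite{BGHSTV} quotes Feige's inequality \cite{Feige}, whose original proof is a long case analysis giving the constant $1/13$. Other proofs appear in \cite{HZZ,Oleszkiewicz,Garnett}. The sharp constant $1/e$ was recently obtained in \cite{FHWYZZ,NW}, using a theorem of Vlassis and Thomas \cite{VT}. Milojevi\'c and Sudakov \cite{MS}, building on \cite{Ling,HN}, give a short self-contained proof of the sharp bound. It reduces to two-valued variables and then fixes these one at a time, in an order supplied by a covariance identity. Any positive constant is enough here, and Lemma~\ref{lem:feige} gets $1/4$ directly by splitting the sum at a first-passage time. That device is classical, from the inequalities of Ottaviani and Hoffmann-J{\o}rgensen \cite[Chapter 6]{LT}.

The complete proof thus uses only the inequalities of Markov and Jensen, the union bound, and $1+x\leq e^x$.

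\subsection{Notation}
We write $[k]=\{1,\dots,k\}$, $x^+=\max(x,0)$ and $x^-=\max(-x,0)$. The indicator of an event $E$ is $\one[E]$. We write $A\in\mathcal D$ if $A$ is a possible scenario of $\mathcal D$. All functions of a scenario are assumed to be measurable.

\section{From Polynomial Scenarios to the Black-Box Setting}\label{sec:gen}

We first restate the definitions of \cite{BGHSTV}.

\begin{definition}
A \emph{strategy} $s$ consists of a set $F^s_I\in\mathcal M_I$ and a set $F^s_A\subseteq\mathcal F$ for each $A\in\mathcal D$. Its costs are
\[
C^I(s)=\sum_{i\in F^s_I}c^I_i,\qquad C^{II}(s,A)=\sum_{i\in F^s_A}c^A_i,\qquad C(s,A)=C^I(s)+C^{II}(s,A).
\]
It \emph{$\eta$-covers} $A$ if $d(j,F^s_I\cup F^s_A)\leq\eta R_j$ for all $j\in A$. Thus an instance is feasible if some strategy $s^*$ $1$-covers every scenario and has $\E[C(s^*,A)]\leq B$.
\end{definition}

\begin{definition}\label{def:alg}
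An \emph{$\eta$-approximation algorithm} $\Alg$ takes an instance with an explicitly listed distribution $\mathcal D'$ and a budget $B'$, and runs in polynomial time. It returns either INFEASIBLE or a strategy that $\eta$-covers every scenario of $\mathcal D'$ and has expected cost at most $B'$ under $\mathcal D'$. It may return INFEASIBLE only if that instance is infeasible.
\end{definition}

\begin{definition}\label{def:gen}
The algorithm is \emph{efficiently generalizable} if, whenever the scenarios of $\mathcal D'$ are scenarios of $\mathcal D$, an efficient procedure extends its output to a strategy $s$ on $\mathcal D$ such that:
\begin{enumerate}[label=\textbf{S\arabic*}]
\item\label{S1} $s$ $\eta$-covers every $A\in\mathcal D$;
\item\label{S2} $s$ agrees with the output of $\Alg$ in stage-I and on every scenario of $\mathcal D'$;
\item\label{S3} $s$ belongs to a set $\mathcal S$ that does not depend on $\mathcal D'$, and $|\mathcal S|\leq\psi$ for a known number $\psi$ that is valid for all budgets and radii.
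\end{enumerate}
\end{definition}

\subsection{Overview of the Scheme}

Assume $B>0$; the degenerate case $B=0$ is treated at the end of the section. Set
\begin{equation}\label{eq:param}
T=\frac{2B}{\alpha},\qquad
K=\Bigl\lceil 4\ln\frac{2}{\gamma}\Bigr\rceil,\qquad
L=\ln\frac{2K\psi}{\gamma},\qquad
N=\Bigl\lceil\frac{4L}{\epsilon\alpha}\Bigr\rceil .
\end{equation}
These choices give $TL/N\leq\epsilon B/2$. Since $L\geq1$, they also give $1/N\leq\epsilon/2$.

For a strategy $s$, define its \emph{discarding version} $\hat s$ as follows. In stage-I it opens $F^s_I$. When $A$ arrives, it draws $U$ uniformly from $(0,1)$ and opens
\[
F^{\hat s}_A=
\begin{cases}
F^s_A & \text{if } U\leq e^{-C^{II}(s,A)/T},\\
\emptyset & \text{otherwise.}
\end{cases}
\]
In the second case $A$ is \emph{discarded}. The overall probability of discarding is
\[
p(s)=1-\E_{A\sim\mathcal D}\bigl[e^{-C^{II}(s,A)/T}\bigr].
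\]

\begin{algorithm}[H]
\begin{algorithmic}
\STATE Draw $K$ independent batches $Q_1,\dots,Q_K$, each of $N$ independent samples from $\mathcal D$
\FOR{$h=1,\dots,K$}
\STATE Run $\Alg$ on the empirical distribution of $Q_h$, with budget $(1+\epsilon/2)B$
\IF{it returns a strategy}
\STATE Extend this strategy to $s\in\mathcal S$
\RETURN $\hat s$
\ENDIF
\ENDFOR
\RETURN INFEASIBLE
\end{algorithmic}
\caption{SAA with Exponential Discarding}\label{alg:saa}
\end{algorithm}

Repeated samples are counted with multiplicity. The algorithm calls $\Alg$ at most $K$ times, and it draws $KN=O\bigl(\frac{1}{\epsilon\alpha}\log\frac{2\psi}{\gamma}\log\frac2\gamma\bigr)$ samples.

\subsection{Analysis of the Scheme}

The first lemma places $T\,p(s)$ between the true stage-II cost of $\hat s$ and, up to a small error, the empirical stage-II cost of $s$.

\begin{lemma}\label{lem:discard}
Fix a strategy $s$, and let $Q$ consist of $N$ independent samples from $\mathcal D$. Then
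\begin{equation}\label{eq:cost}
\E[C^{II}(\hat s,A)]\leq T\,p(s),
\end{equation}
and with probability at least $1-e^{-L}$,
\begin{equation}\label{eq:sample}
T\,p(s)\leq\frac1N\sum_{A\in Q}C^{II}(s,A)+\frac{TL}{N}.
\end{equation}
\end{lemma}

\begin{proof}
Write $x_A=C^{II}(s,A)/T$ and $p=p(s)$. From $1+x\leq e^x$ we get $xe^{-x}\leq 1-e^{-x}$, so
\[
\E[C^{II}(\hat s,A)]=T\,\E[x_Ae^{-x_A}]\leq T\,\E[1-e^{-x_A}]=Tp .
\]
By independence of the samples,
\[
\E\exp\Bigl(Np-\sum_{A\in Q}x_A\Bigr)=\bigl(e^p(1-p)\bigr)^N\leq 1 .
\]
By Markov's inequality, $Np-\sum_{A\in Q}x_A\leq L$ with probability at least $1-e^{-L}$. Multiplying by $T/N$ gives \eqref{eq:sample}.
\end{proof}

The second lemma is the case of Feige's inequality that we need.

\begin{lemma}\label{lem:feige}
If $X_1,\dots,X_N$ are independent nonnegative random variables with means at most $1$, then $\Pr[X_1+\dots+X_N<N+1]\geq 1/4$.
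\end{lemma}

\begin{proof}
The variables $Y_v=\E[X_v]-X_v$ have mean zero and are at most $1$. Let
\[
Z=1+\sum_{v=1}^N Y_v,\qquad q=\Pr[Z>0],\qquad b=\E[Z^+].
\]
It suffices to show that $q\geq1/4$. Note that $b$ is finite and $b\geq\E[Z]=1$.

For each $k$, split $Z=W_k+Z_k$, where $W_k=\sum_{v\leq k}Y_v$ and $Z_k=1+\sum_{v>k}Y_v$. As $W_k$ has mean zero and is independent of $Z_k$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E[Z_k^+]\leq b,\qquad\text{and hence}\qquad \E[Z_k^-]=\E[Z_k^+]-1\leq b-1 .
\end{equation}
For $k\in[N]$, let $E_k$ be the event that $k$ is the first index with $W_k\geq 2b-1$. These events are disjoint, and $E_k$ is independent of $Z_k$. Put $r=\sum_k\Pr[E_k]$.

On $E_k$ we have $Z>0$ unless $Z_k^-\geq 2b-1$. By \eqref{eq:jensen} and Markov's inequality, the latter has probability at most $(b-1)/(2b-1)\leq1/2$. Therefore $q\geq r/2$.

On $E_k$ we also have $W_k\leq W_{k-1}+1<2b$, so $Z\leq 2b+Z_k$. If no $E_k$ occurs, then $Z=1+W_N<2b$. In all cases,
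\[
Z^+\leq 2b\cdot\one[Z>0]+\sum_{k=1}^N\one[E_k]\,Z_k^+ .
\]
Taking expectations and using \eqref{eq:jensen}, we get $b\leq 2bq+rb\leq 4bq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{A feasible instance is seldom rejected.} Suppose a strategy $s^*$ witnesses feasibility. Apply Lemma~\ref{lem:feige} to the values $C(s^*,A)/B$ for $A\in Q_h$. With probability at least $1/4$, the average cost of $s^*$ on $Q_h$ is less than $(1+1/N)B\leq(1+\epsilon/2)B$, and then $\Alg$ must return a strategy on that batch. The batches are independent, so Algorithm~\ref{alg:saa} returns INFEASIBLE with probability at most $(3/4)^K\leq e^{-K/4}\leq\gamma/2$.

\emph{A returned solution is good.} By a union bound, \eqref{eq:sample} holds for all $s\in\mathcal S$ and all $K$ batches, except with probability at most $K\psi e^{-L}=\gamma/2$. Assume that it does, and that $\hat s$ is returned in iteration $h$. By \ref{S3} we have $s\in\mathcal S$, and by \ref{S2} the average cost of $s$ on $Q_h$ is at most $(1+\epsilon/2)B$. Hence
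\[
C^I(s)+T\,p(s)\;\leq\;\frac1N\sum_{A\in Q_h}C(s,A)+\frac{TL}{N}\;\leq\;(1+\epsilon)B .
\]
This inequality gives both guarantees. By \eqref{eq:cost}, its left side bounds the expected cost of $\hat s$. It also implies $p(s)\leq 2B/T=\alpha$, and by \ref{S1} every scenario that is not discarded is $\eta$-covered.

The two failure probabilities add up to at most $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Feasibility at radius $R$ depends only on which pairs have $d(i,j)\leq R$. So $R^*$ is among the at most $nm$ facility--client distances that are at least $\max_j d(j,\mathcal F)$. Replace $\psi$ by $nm\psi$ in \eqref{eq:param}, and run Algorithm~\ref{alg:saa} for each of these radii, using the same $K$ batches. Return the least radius that yields a solution, together with that solution.

By the first part of the preceding proof, the run at $R^*$ yields a solution except with probability at most $\gamma/2$. The second part applies to the union of the sets $\mathcal S$ over all the radii, which has at most $nm\psi$ members. It shows that, except with probability at most $\gamma/2$, every solution produced satisfies conclusion~1 for its own radius.
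\end{proof}

\subparagraph*{Remark:} If $B=0$, read $e^{-c/T}$ as $\one[c=0]$. A feasible strategy then costs zero almost surely, so a feasible instance is almost surely accepted. Any returned $\hat s$ costs zero. A fixed $s$ with $p(s)>\alpha$ costs zero on a whole batch with probability at most $e^{-\alpha N}\leq e^{-L}$, so the same union bounds prove both theorems.

\appendix
\section{The Role of Randomness in Stage-II}\label{sec:appendix}

This appendix proves the two claims made in the remark of Section~\ref{sec:results}. The first is that a device such as the dummy facility of \cite{BGHSTV}, or our coin, is needed for the theorem to hold for all distributions.

\begin{observation}
If $F_A$ must be a deterministic function of $A$, then the guarantee of Theorem~\ref{thm:main} requires $\Omega(1/\epsilon^2)$ samples, even for $n=m=1$, $\psi=2$ and $\alpha=\gamma=1/4$.
\end{observation}

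\begin{proof}
Let $B=1$ and $\epsilon<1/2$. The facility costs $3$ in stage-I and $2$ in stage-II, and the client needs service with probability $u$. Two strategies suffice: open the facility in stage-I, or open it when the client appears. For $u=1/2$ the instance is feasible, so the algorithm must return a solution. For $u=1/2+\epsilon$, a deterministic solution with the required coverage must serve the client. It then costs at least $1+2\epsilon$, so the algorithm must return INFEASIBLE.

The laws of the $k$ samples in the two cases must therefore be at total variation distance at least $1/2$. Their Kullback--Leibler divergence is at most $4\epsilon^2k$, so Pinsker's inequality bounds this distance by $\epsilon\sqrt{2k}$. Hence $k\geq 1/(8\epsilon^2)$.
\end{proof}

When the costs are already continuous, \cite{BGHSTV} needs no dummy facility and returns a deterministic solution. We recover this too, because discarding the most expensive scenarios is at least as cheap as any other way of discarding the same probability mass.

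\begin{proposition}
Suppose $C^{II}(s,A)$ has a continuous distribution function for every strategy $s$ that the extension procedure can produce. Then Theorems~\ref{thm:main} and~\ref{thm:radius} hold with a deterministic solution and the same sample bounds.
\end{proposition}

\begin{proof}
Run our algorithm with $\beta=\alpha/4$ and $\gamma/2$ in place of $\alpha$ and $\gamma$. Outside its failure event, a returned $\hat s$ has expected cost at most $(1+\epsilon)B$ and $p(s)\leq\beta$. Fix this $s$, and let $X=C^{II}(s,A)$ and $G(t)=\Pr[X>t]$. Draw $M=\lceil\frac3\beta\ln\frac4\gamma\rceil$ fresh samples, and let $\theta$ be the $\lceil2\beta M\rceil^{\text{th}}$ largest value of $X$ among them. Return the strategy that follows $s$ but discards $A$ exactly when $X>\theta$.

By continuity, $G(X)$ is uniform on $[0,1]$. So $G(\theta)$ is the $\lceil2\beta M\rceil^{\text{th}}$ smallest of $M$ independent uniform variables, and it lies outside $[\beta,4\beta]$ with probability at most
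\[
\Pr[\mathrm{Bin}(M,\beta)\geq2\beta M]+\Pr[\mathrm{Bin}(M,4\beta)\leq2\beta M]
\leq (e/4)^{\beta M}+(4/e^2)^{\beta M}\leq 2e^{-\beta M/3}\leq\gamma/2 .
\]
Here the first inequality is Markov's, applied to $2^{\mathrm{Bin}(M,\beta)}$ and to $2^{-\mathrm{Bin}(M,4\beta)}$.

Now fix $\theta$ with $G(\theta)\in[\beta,4\beta]$. The new strategy discards with probability $G(\theta)\leq\alpha$. Pointwise we have $(X-\theta)\bigl(\one[X\leq\theta]-e^{-X/T}\bigr)\leq0$, and taking expectations gives
\[
\E\bigl[X\,\one[X\leq\theta]\bigr]\leq\E\bigl[Xe^{-X/T}\bigr]+\theta\bigl(p(s)-G(\theta)\bigr)\leq\E\bigl[Xe^{-X/T}\bigr].
\]
So its expected cost is at most that of $\hat s$.
\end{proof}

\end{document}
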